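\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sV}{\mathsf V}
\newcommand{\sP}{\mathsf P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}

\title{Isolated Failures of Weil Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

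\begin{document}
\maketitle

\begin{abstract}
We ask whether the Riemann Hypothesis can fail for a few $L$-functions while holding for all the others. We prove that no such failure can reach beyond $\Re s=17/24$. A zero of $\zeta(s)$, or of a Dirichlet $L$-function, with real part $\beta>17/24$ forces a family of sextic twists over $\Q(\sqrt{-3})$ to contain, for arbitrarily large $X$, at least $X^{1/6-\eps}$ members of conductor $O(X)$ with a zero of real part at least $\beta-5/24-\eps$. Weil positivity outside a sparse set of characters therefore implies $\zeta(s)\ne0$ for $\Re s>17/24$. The proof rests on a new functional equation, $(z,s)\mapsto(6-3z-8s,\ z+3s-\frac32)$, for a double Dirichlet series formed from the reciprocals of the twisted $L$-functions.

\paragraph{Mathematics Subject Classification 2020.} 11M26, 11M32, 11F27, 11R42.
\end{abstract}

\section{Introduction}

Connes, Consani and Moscovici \cite{CCM} attach to the Weil quadratic form selfadjoint operators whose convergence would prove the Riemann Hypothesis (RH). Behind their strategy lies Weil's criterion \cite{We1}: for each character of the id\`ele class group, RH is the positivity of one quadratic form. It has proved easier to confine the negativity of such forms than to exclude it. On each interval there are finitely many negative eigenvalues (\cite{Yo}, \cite[Theorem 3.6]{CCM}), and Bombieri \cite{Bo} analysed the possibility of finitely many exceptional zeros without ruling it out. This raises the question of what can be deduced from positivity with few exceptions. We study it when the exceptions are counted among the characters.

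The known zero-free half-plane is $\Re s>7/8$, due to OpenAI \cite{O1}, with refinements in the fourth decimal place \cite{Liu,Xu}. Our result concerns zeros with real part down to $17/24=0.708\ldots$

Let $K=\Q(\sqrt{-3})$. We take Hecke characters of $K$ to be unitary and trivial on the positive reals at infinity, so that the infinity type is an integer, the \emph{weight}. Let $\xi$ be the Jacobi sum character \eqref{gauss}, of weight $\pm1$, and let $\cC$ be the set of Hecke characters whose weight differs from that of $\xi$. It contains all characters of finite order. Thus every nontrivial zero of $\zeta$ or of a Dirichlet $L$-function is a zero of some $L(s,\eta)$, $\eta\in\cC$. Let $\Theta$ be the supremum of the real parts of the zeros of these $L(s,\eta)$.

Let $\cN_\eta(\sigma,X)$ count the Hecke characters $\rho$ with $\rho^6=1$ and conductor of norm at most $X$ for which $L(s,\eta\rho)$ has a zero in $\Re s\ge\sigma$, $|\Im s|\le\log X$. Put $\kappa(\frac12)=1$ and
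\[
\kappa(\sigma)=\sup_{\eta\in\cC}\ \limsup_{X\to\infty}\frac{\log(1+\cN_\eta(\sigma,X))}{\log X}\qquad(\sigma>\tfrac12).
\]
There are $O(X^{1+\eps})$ characters $\rho$ in all, so $\kappa\le1$.

\begin{theorem}\label{main}
$(i)$~Unconditionally,
\[
\sup_{1/2\le\sigma\le\Theta}\bigl(\kappa(\sigma)+4\sigma\bigr)\ \ge\ 4\Theta+\tfrac16 .
\]
$(ii)$~Suppose that some $L(s,\eta_0)$, $\eta_0\in\cC$, has a zero of real part $\beta>17/24$. For every $\eps>0$ there are $\eta\in\cC$ and arbitrarily large $X$ with $\cN_\eta(\beta-\frac5{24}-\eps,X)\ge X^{1/6-\eps}$.\newline
$(iii)$~Suppose that for some $\kappa_0<1/6$ and every $\eta\in\cC$, RH fails for only $O_\eta(X^{\kappa_0})$ of the $L(s,\eta\rho)$ with $\rho^6=1$ and conductor of $\rho$ of norm at most $X$. Then $\zeta(s)$, the Dirichlet $L$-functions and all $L(s,\eta)$, $\eta\in\cC$, have no zero with $\Re s>17/24$.
\end{theorem}

We do not prove RH, and we do not enlarge the unconditional zero-free region.

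Two of our transformations come from \cite{O1,O2}. There a M\"obius sum is placed in the family of its sextic twists, where it recurs at every sixth power. Poisson summation turns the M\"obius function into a coefficient of the cubic theta function, and the automorphy of that function turns the sextic twist into a quadratic one. The quadratic large sieve is then applied, which discards the root number. We keep the root number. It is a sextic Gauss sum, and the quadratic twist is a sextic twist by a cube, so the sum over the family is a Kubota series of order six. Its functional equation returns a series of the same shape, and we can then undo the first two transformations.

The closest earlier use of a Kubota series is that of Ji \cite{Ji}, who places a quartic one between two Poisson summations to obtain the half-plane $\Re s>599/600$; see also \cite{Cr}. Chains of functional equations of this kind go back to \cite{FHL}, and the translates of Kubota series used below appear in \cite{CG}. The Weyl groupoids of \cite{He,SW} guided the search for our chain, but are not used in the proofs.

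Section \ref{prelim} collects three classical functional equations. In Section \ref{local} we construct local coefficients to which all three apply. Section \ref{global} composes them, and Section \ref{zeros} proves Theorem \ref{main}. Section \ref{outlook} returns to the Weil form, and Section \ref{missing} says what is left open.

\section{Preliminaries}\label{prelim}

\subsection{Symbols and Gauss sums}

Let $\cO$ be the ring of integers of $K$ and $N$ the norm. Let $S$ be a finite set of places containing $\infty$, the divisors of $6$, and all primes of norm below a large absolute constant $q_0$. Let $\ff$ be an ideal supported on the finite places of $S$, so divisible that $a\equiv1\bmod\ff$ is a unit and a sixth power at each of them. Let $\cP$ be the set of $a\in\cO$ prime to $S$ with $a\equiv1\bmod3$, and $\cG$ the group it generates. Each ideal prime to $S$ has one generator in $\cP$.

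A Hecke character modulo $\ff$ of weight $k$ is a function $\psi(a)=\psi_0(a)(a/|a|)^k$ on $\cP$, with $\psi_0$ a Dirichlet character modulo $\ff$. We write $L^S(s,\psi)=\sum_{a\in\cP}\psi(a)Na^{-s}$. Let $\cX$ be the finite group of such characters with $\nu^6=1$. A function on $\cG$ or $\cG^2$ is \emph{periodic} if it is a linear combination of elements of $\cX$ or $\cX^2$.

Fix a character $e$ of $\mathbb A_K/K$ with conductor $\cO_v$ at every finite place. For $v\notin S$ let $p\in\cP$ be the corresponding prime, $q=Np$, and $\chi$ the sextic residue character of $\cO_v^\times$. Give $\cO_v$ measure $1$. Normalize the sextic Hilbert symbol by $(a,t)=\chi(t)^{v(a)}$ for units $t$. A function $\phi$ on $K_v^\times$ has \emph{type} $a$ if $\phi(tx)=\chi(t)^a\phi(x)$ for all units $t$. Here $a\bmod6$ may depend on $v(x)$. We write $x_+=\max(x,0)$.

For $v(m)=1$ put $G_a(m)=\int_{\cO_v^\times}\chi(t)^ae(t/m)\,dt$. The Weil index $\gamma(m)$ depends only on the square class of $m$. It equals $1$ on units and $q^{1/2}G_3(m)$ when $v(m)=1$, so it has type $3v(m)$. With $J$ the Jacobi sum,
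\begin{equation}\label{gauss}
G_1G_{-1}=\frac{\chi(-1)}q,\qquad G_1G_2=-\frac{\xi(p)\,\gamma}q,\qquad \xi(p):=-\frac{J(\chi,\chi^2)}{\sqrt q}.
\end{equation}
By \cite{We2}, $\xi$ is a Hecke character unramified outside $6$, and we take $\ff$ divisible by its conductor. The minus sign in \eqref{gauss} will produce the M\"obius function. By the product formulas for the Hilbert symbol and the Weil index \cite{We3}, the functions $\prod_{v\notin S}(a,a')_v$ and $\prod_{v\notin S}\gamma_v(a)$ are periodic.

\subsection{Two local transforms}

For $\phi$ equal to $|x|^{1/2}$ times a Schwartz function, let
\[
\cF\phi(y)=|y|^{1/2}\int_{K_v}|x|^{-1/2}\phi(x)e(xy)\,dx .
\]
This transform fixes $|x|^{1/2}1_{\cO_v}$.

The second transform comes from the cubic theta representation (\cite{Pa}, \cite[\S\S I.4, II.2]{KP}). This is an automorphic representation of a triple cover of $\mathrm{GL}_2(\mathbb A_K)$, trivial on scalars and unramified outside $3$. Its component at infinity is induced from $(|\cdot|^{1/6},|\cdot|^{-1/6})$, and each component has a unique Whittaker functional. At a finite place its Kirillov space $\cT_v$ contains $C_c^\infty(K_v^\times)$, and consists of functions which are $O(|x|^{1/3})$ and vanish for large $|x|$.

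For $v\notin S$, upper unipotent matrices act on $\cT_v$ by multiplication by $e(hx)$, and $\mathrm{diag}(t,1)$ acts by $\pi(t)\phi(x)=(t,x)^2\phi(tx)$. The spherical vector $W$ is supported in $\cO_v$, where
\[
W(x)=1,\ G_2(x),\ 0\quad\text{for } v(x)=0,\ 1,\ 2,\qquad W(p^3x)=q^{-1}W(x).
\]
Thus $W$ has type $2v(x)$ and $|W(x)|\le|x|^{1/3}$.

Let $\cW$ be the action of the Weyl element. Then $\cW^2=1$, $\cW W=W$ and $\cW\pi(t)=\pi(t^{-1})\cW$. In particular $\cW$ exchanges the types $2v(x)\pm a$. For $v(h)<0$ the identity
\[
\begin{pmatrix}0&-1\\1&h\end{pmatrix}=
\begin{pmatrix}1&-1/h\\0&1\end{pmatrix}
\begin{pmatrix}1/h&0\\0&h\end{pmatrix}
\begin{pmatrix}1&0\\1/h&1\end{pmatrix}
\]
gives $\cW[e(h\,\cdot)W](x)=e(-x/h)\,\pi(h^{-2})W(x)$. No cocycle appears, since cubic symbols of the numbers $\pm h^a$ are trivial. Taking $h=t/m$, with $t$ a unit and $v(m)=1$, we get
\begin{equation}\label{voronoi}
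\cW[e(t\cdot/m)W](y/m^2)=(m,y)^4\,\chi(t)^{-2}\,e(-y/tm)\,W(y).
\end{equation}

\begin{lem}\label{shell}
Let $\phi$ have some type, be supported on $v(x)=k$, and satisfy $|\phi|\le1$.\newline
$(i)$~$\cF\phi$ is supported on $v(y)\ge-k-1$, and $|\cF\phi(y)|\le q^{-(v(y)+k)_+/2}$. If the type is not $0$, the support is in $v(y)=-k-1$.\newline
$(ii)$~$\cW\phi$ is supported on $v(y)\ge-k-2$, and $|\cW\phi(y)|\le q^{-(v(y)+k)_+/3}$. If $k=0$ and the type is not $0$ or $4$, the support is in $v(y)=-2$.
\end{lem}

\begin{proof}
By scaling we may take $k=0$ and $\phi=\chi^a1_{\cO_v^\times}$. Then $(i)$ is the evaluation of a Gauss or Ramanujan sum. If $a\not\equiv0$, then $\phi(x)=G_{-a}(m)^{-1}W(x)\int_{\cO_v^\times}\chi(t)^{-a}e(tx/m)\,dt$, and \eqref{voronoi} gives
\begin{equation}\label{twist}
\cW\phi(y/m^2)=\frac{(m,y)^4\,W(y)}{G_{-a}(m)}\int_{\cO_v^\times}\chi(t)^{a+2}e(-ty/m)\,dt .
\end{equation}
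The integral has modulus at most $q^{-1/2}$ for $v(y)=0$. For $v(y)\ge1$ it vanishes unless $a\equiv4$, and is at most $1$. This proves $(ii)$ for $a\not\equiv0$. If $a\equiv0$, apply \eqref{voronoi} to $\phi(x)=\bigl(1-q^{-1}-\int_{\cO_v^\times}e(tx/m)\,dt\bigr)W(x)$. The result is $(1-q^{-1})W$ plus a function of modulus $q^{-1/2}$ supported on valuation $-2$.
\end{proof}

\subsection{Three functional equations}

For nonzero $r\in\cO_v$ define $g(r,m)$ to be $0$ if $v(m)<0$, $1$ if $v(m)=0$, and
\[
g(r,m)=\int_{\cO_v^\times}\chi(t)^{v(m)}e(rt/m)\,dt\qquad(v(m)\ge1).
\]
For $1\le v(m)\le v(r)$ this is $1-q^{-1}$ if $6\mid v(m)$, and $0$ otherwise. It has modulus at most $q^{-1/2}$ for $v(m)=v(r)+1$, and vanishes beyond. Let $\cK_v(r)$ be the span of the functions
\[
\Phi_d(m)=(m,p^d)^{-1}g(r/p^{2d},m/p^d),\qquad 0\le2d\le v(r).
\]
They have type $v(m)$ and are bounded by $1$. Moreover $\Phi_d$ is supported on $d\le v(m)\le v(r)+1-d$ and has modulus $1$ on $v(m)=d$. For a unit $t$ we have $\cK_v(tr)=\chi(t)^{-v(m)}\cK_v(r)$.

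For a family $\phi=(\phi_v)_{v\notin S}$ put
\[
D(w,\psi,\phi)=\sum_{x\in\cG}\psi(x)Nx^{-w}\prod_{v\notin S}\phi_v(x).
\]

\begin{prop}\label{three}
Let $t\in\cG$ and $r\in\cP$.\newline
$(i)$~Let each $\phi_v$ be $|x|^{1/2}$ times a Schwartz function, of type $v(t)$, and equal to $|x|^{1/2}1_{\cO_v}$ for almost all $v$. Then $D$ is entire, apart from a possible simple pole at $w=\frac12$ when $\psi$ has weight $0$, and
\[
D(w,\psi,\phi)=\sum_{\nu\in\cX}c_\nu(w)\,D(-w,\bar\psi\nu,\cF\phi).
\]
$(ii)$~Let $\psi$ have nonzero weight. Let $\phi_v\in\cT_v$ have type $2v(x)+v(t)$ and equal $W$ for almost all $v$. Then $D$ is entire and
\[
D(w,\psi,\phi)=\sum_{\nu\in\cX}c_\nu(w)\,D(-w,\bar\psi\nu,\cW\phi).
\]
$(iii)$~Let $\psi$ have nonzero weight. Let $\phi_v\in\cK_v(r)$ equal $g(r,\cdot)$ for almost all $v$. Then $D^*(w,\psi,\phi)=L^S(1+6w,\psi^6)D(w,\psi,\phi)$ is entire and
\[
D^*(w,\psi,\phi)=\psi(r)Nr^{-w}\sum_{\nu\in\cX}c_\nu(w)\,D^*(-w,\bar\psi\nu,\phi).
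\]
In the three cases the $c_\nu$ are holomorphic for $\Re w<\frac12$, $\frac13$, $\frac16$ respectively. They depend on $\psi$, periodically on $t$ or $r$, and not otherwise on $\phi$. The $c_\nu$ and the continued series have polynomial growth in vertical strips.
\end{prop}

\begin{proof}
$(i)$ is Poisson summation followed by a Mellin transform at infinity. For $(ii)$, take the Mellin transform along $\mathrm{diag}(y,1)$, $y\in\mathbb C^\times$, of a vector in the theta representation, and use its invariance under the rational Weyl element. The constant terms do not depend on $\arg y$, so they drop out when the weight is not $0$.

In both cases take, at the finite places of $S$, the function $\psi_0$ restricted to units congruent to $1$ modulo $3$. Write the dual variable as $\epsilon x$, with $\epsilon$ an $S$-unit and $x\in\cG$. By the hypothesis on types, replacing $x$ by $\epsilon x$ multiplies the product over $v\notin S$ by $\prod_{v\notin S}(t^{-1},\epsilon)_v$ in $(i)$ and by $\prod_{v\notin S}(x^2t^{-1},\epsilon)_v$ in $(ii)$. These factors are periodic. The transform at the finite places of $S$ is $\bar\psi_0(x)$ times a periodic function of $x$. It is $O(N\epsilon^{-1/2})$, respectively $O(N\epsilon^{-1/3})$, and is supported on $\epsilon$ with bounded denominator. So the sum over $\epsilon$ converges in the stated half-planes.

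For weight $k$ the archimedean factor is, up to an exponential,
\[
\prod_a\frac{\Gamma(a+|k|/2-w)}{\Gamma(a+|k|/2+w)},
\]
with $a=\frac12$ in $(i)$ and $a=\frac13,\frac23$ in $(ii)$. Polynomial growth follows by Phragm\'en--Lindel\"of.

When $\phi_v=g(r,\cdot)$ for all $v$, $(iii)$ is the continuation and functional equation of Kubota's series, \cite[Cor.~II.2.4]{KP}. See \cite[\S3.2]{DT} for this form with an arbitrary Hecke character, and also \cite{BB}. There $c_\nu$ is the above gamma ratio with $a=\frac16,\dots,\frac56$, times a Dirichlet polynomial divided by $\prod_{v\in S,\,v\ne\infty}(1-\bar\psi^6(v)Nv^{6w-1})$.

That equation is obtained from the $r$-th Fourier coefficient of an Eisenstein series on the sixfold cover, spherical outside $S$. The $c_\nu$ come from the intertwining operators at $S$ and the functional equation of $L(6w,\psi^6)$. Now translate the Eisenstein series on the right by $\mathrm{diag}(d^{-1},d)$ at a place $v\notin S$. Nothing changes at $S$. On both sides of the equation $g(r,m)$ is replaced by the same constant multiple of $(m,d)^ag(r/d^2,m/d)$, where the symbol comes from the cocycle on the torus. Since units $d$ act trivially, $a\equiv-1$. Doing this at finitely many places and taking linear combinations gives $(iii)$.
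\end{proof}

\section{The local coefficients}\label{local}

Let $b$ be $1$ or a prime congruent to $1$ modulo $\ff$. Its purpose is to separate one $L$-function from its twists in Section \ref{zeros}. Fix $v\notin S$. In this section implied constants are absolute, and
\[
i=v(u),\qquad l=v(n),\qquad k=v(m),\qquad j=v(y).
\]

\subsection{Completion of the theta coefficients}

For a function $F(m,n)$ of types $(0,\,2l+k)$ in its two variables, put
\begin{align*}
\sV F(m,y)&=\gamma(m)^{-1}(m,y)^2\ \cW[F(m,\cdot)](y/m^2),\\
\sP F(u,n)&=\gamma(n)^{-1}(n,b)^{-1}\ \cF\bigl[(\cdot,b/n)F(\cdot,n)\bigr](u/bn),
\end{align*}
whenever the transforms are defined. Both operations are invertible. The type of $\sV F$ in $y$ is $2k+2(j-2k)-k$, and in $m$ it is $3k-2j-2(2j-5k)$. The type of $\sP F$ in $u$ is $v(b)-l$, and in $n$ it is $3l+v(b)+2l+(l-v(b))$. Thus
\begin{equation}\label{types}
\sV F\text{ has types }(k,\ 2j+3k),\qquad \sP F\text{ has types }(v(b)-l,\ 0).
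\end{equation}
We start from
\[
B(m,n)=\begin{cases}W(n)&k=0,\\ q^{-k/2}\chi(n/b)^k&k\ge1,\ l=0,\ v\nmid b,\\ 0&\text{otherwise.}\end{cases}
\]
The middle assertion of the next lemma identifies the root number.

\begin{lem}\label{root}
For $k=0$ one has $\sV B=W(y)$. For $k=1$ and $v\nmid b$ one has $\sV B=g(by^3,m)\,1_{j=0}$. For $k\ge1$, $\sV B$ is supported on $j\ge2k-2$, with equality if $k\le3$, and $|\sV B|\le q^{-k/2-(j-2k)_+/3}$.
\end{lem}

\begin{proof}
For a unit $m$, $(m,y)^2W(y/m^2)=\chi(m)^{-6j}W(y)=W(y)$. The last assertion is Lemma \ref{shell}$(ii)$. For $k=1$, $j=0$, formulas \eqref{twist} and \eqref{gauss} give
\[
\sV B=\gamma(m)^{-1}q^{-1/2}\,\bar\chi(b)\,\chi(-y)^3\,\frac{G_3(m)}{G_{-1}(m)}=\bar\chi(by^3)G_1(m)=g(by^3,m).\qedhere
\]
\end{proof}

At higher powers of $p$ the function $\sV B(\cdot,y)$ need not lie in $\cK_v(by^3)$, and we correct it.

\begin{defn}
For $j\ge0$ let $F^2(\cdot,y)$ be the element of $\cK_v(by^3)$ that agrees with $\sV B(\cdot,y)$ for $0\le2k\le v(by^3)$. For $j<0$ let it be $0$. Put
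\[
E=F^2-\sV B,\qquad F^1=B+\sV^{-1}E,\qquad F^0=\sP F^1 .
\]
\end{defn}

The $\Phi_d$ form a triangular system, so $F^2$ exists and is unique. By uniqueness it has the types of $\sV B$. For $v\nmid b$, the functions $B,F^2,F^1$ depend on $b$ only through the factor $\chi(b)^{-k}$, and $F^0$ does not depend on $b$.

\begin{lem}\label{corr}
If $v\nmid b$, then $E$ is supported on $j\ge1$, $j+3\le k\le3j+1$, and $|E|\le8^jq^{-\max(1,\,j/4)}$. If $v\mid b$, it is supported on $j\ge0$, $j+2\le k\le3j+2$, and $|E|\le8^jq^{-\max(1/2,\,j/3)}$.
\end{lem}

\begin{proof}
Let $j\ge1$. By Lemma \ref{root}, $\sV B(\cdot,y)$ is supported on $2k\le3j$. Hence $E$ is the restriction of $F^2$ to $2k>v(by^3)$. If $M=\max_m|\sV B(m,y)|$, the coefficient of $\Phi_d$ in $F^2$ has modulus at most $2^dM$. There are at most $3j$ values of $d$, so $|E|\le8^jM$.

Suppose $v\nmid b$. For $j=0$, Lemma \ref{root} gives $E=0$. For $j=1,2,3$ the function $F^2$ is a multiple of $\Phi_0,\Phi_2,\Phi_0$, with coefficient at most $q^{-1/2},q^{-1},q^{-1}$. So $E$ is supported on $k=4$, on $k=5$, and on $k\in\{6,10\}$ respectively, and $|E|\le q^{-1}$. For $j\ge4$ we have $M\le q^{-j/4}$, and $2k>3j$ implies $k\ge j+3$.

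Suppose $v\mid b$. For $j=0$, $E$ is supported on $k=2$ and $|E|\le q^{-1/2}$. For $j\ge1$ we have $M=|W(y)|$, and $2k>3j+1$ implies $k\ge j+2$.
\end{proof}

For fixed $m$ the function $E(m,\cdot)$ has compact support, so $\sV^{-1}E$ is defined. By Lemma \ref{shell} it is supported on $l\ge k$, so $\sP F^1$ is defined. Since $q\ge q_0$, the two lemmas also give $|F^a|\le2$ for $a=0,1,2$.

\subsection{Estimates for $F^0$}

For real $z,\sigma$ put $\|F\|=\sum_{i,l}|F(p^i,p^l)|\,q^{-i(z-1/2)-l(\sigma-1/2)}$, and let
\[
\cR=\{(z,\sigma):\ z\ge\tfrac18,\ \ \sigma\ge\tfrac12,\ \ z+4\sigma\ge3\}.
\]

\begin{lem}\label{F0}
$F^0$ is supported on $i,l\ge0$.\newline
$(i)$~If $v\nmid b$, then
\[
F^0=|u|^{1/2}\,1_{i\ge0,\,l=0}-q^{-1/2}\xi(p)\bar\chi(u)\,1_{i=0,\,l=1}+R'+R''.
\]
Here $R'$ is supported on $(i,l)=(2,3)$ and $R''$ on $l\ge4$. On $\cR$ one has $\|R'\|\le q^{-2z}$ and $\|R''\|\ll q^{-1}$.\newline
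$(ii)$~If $v\mid b$, then $F^0=\tau_b\,\chi(u)1_{i=l=0}+R$, with $|\tau_b|=1$ and $R$ supported on $l\ge1$. One has $\|R\|\ll q$ on $\cR$, and $\|R\|\ll q^{-1/24}$ for $z=\frac16$, $\sigma\ge\frac{17}{24}$.
\end{lem}

\begin{proof}
Consider a function of modulus at most $1$, of the types of $E$, supported on a single pair $(k,j)$ allowed by Lemma \ref{corr}. By Lemma \ref{shell}, its image under $\sP\sV^{-1}$ is supported on
\[
l\ge2k-j-2,\qquad i\ge l-k-1+v(b),
\]
and is bounded by $q^{-(l-2k+j)_+/3-(i-l+k-v(b))_+/2}$. Hence $i\ge0$; also $l\ge5$ if $v\nmid b$, and $l\ge2$ if $v\mid b$. At $(z,\sigma)=(1,\frac12)$ the norm of the image is $O(1)$. At $(\frac18,\frac{23}{32})$ and $(\frac16,\frac{17}{24})$ we have $0<z<\frac12$ and $\frac23<z+\sigma<1$. Summing the geometric series in $i$ and then in $l$ bounds the norm there by
\begin{equation}\label{monomial}
\ll q^{v(b)(1/2-z)}\,q^{-k(z+2\sigma-3/2)-j(1-z-\sigma)}\le q^{v(b)(1/2-z)}.
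\end{equation}
On functions supported on $i,l\ge0$ the norm is convex in $(z,\sigma)$ and nonincreasing in each variable. So bounds on $\cR$ need only be checked at its two vertices $(1,\frac12)$ and $(\frac18,\frac{23}{32})$. Lemma \ref{corr} now shows that $\sP\sV^{-1}E$ satisfies the bounds claimed for $R''$ and $R$.

It remains to compute $\sP B$. Let $v\nmid b$. For $l=0$ we have $(m,b/n)B=|m|^{1/2}1_{\cO_v}(m)$, which gives the first term. For $l\ge1$ we have $(m,b/n)B=W(n)\chi(m)^l1_{k=0}$. When $l=1$ the transform is supported on $i=0$, where \eqref{gauss} gives
\[
\gamma(n)^{-1}q^{1/2}\bar\chi(u)G_1(n)G_2(n)=-q^{-1/2}\xi(p)\bar\chi(u).
\]
The term $l=2$ vanishes. The term $l=3$ is $R'$, of modulus $q^{-1}$. The term $l=4$ has $i=3$ and modulus $q^{-3/2}$, hence norm at most $q^{-5/4}$ at both vertices. The terms $l\ge6$ contribute $O(q^{-2})$ at the first vertex and $O(\sum_{l\ge6}q^{-l/3+5l/32})=O(q^{-17/16})$ at the second.

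Let $v\mid b$. The term $l=0$ is as stated, with $\tau_b=q^{1/2}G_{-1}(b)$. The terms $l\ge1$ have $i\ge l$ and total norm $O(1)$ at $(1,\frac12)$. At the other two points the $l$-th term has norm $O(|W(p^l)|\,q^{1/2-z+l(1-z-\sigma)})$. The sum is $O(q)$ at the second vertex. At $(\frac16,\frac{17}{24})$ it is $O(q^{-1/24})$, the largest term being $l=1$.
\end{proof}

\section{The double Dirichlet series $Z_b$}\label{global}

For Hecke characters $\omega,\eta$ modulo $\ff$ define
\[
Z_b(z,s;\omega,\eta)=\sum_{u,n\in\cP}\frac{\omega(u)\,(\eta\bar\xi)(n)}{Nu^{z-1/2}\,Nn^{s-1/2}}\prod_{v\notin S}F_v^0(u,n).
\]
The series converges absolutely for $\Re z,\Re s>\frac32$.

\subsection{Expansion in reciprocals of $L$-functions}

Let $r$ run over the sixth-power-free elements of $\cP$. Let $Q(r)$ be the norm of the radical of $r$, and let $\rho_r(p)=\overline{(r/p)_6}$. The $\rho_r$ are distinct Hecke characters with $\rho_r^6=1$. The character $\rho_r$ is ramified at every prime dividing $r$, and its conductor has norm $O(Q(r))$.

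\begin{prop}\label{rows}
One has
\begin{equation}\label{expansion}
Z_b(z,s;\omega,\eta)=L^S(6z,\omega^6)\sum_r\frac{C_{b,r}(z,s)}{L^S(s,\eta\rho_r)},
\end{equation}
where $C_{b,r}$ is holomorphic in the tube over the interior of $\cR$. Let $\eps,\eps'>0$ be small.\newline
$(i)$~If $(\Re z,\Re s-\eps)\in\cR$, then $C_{b,r}\ll Nb^3\,Q(r)^{-\min(\Re z,\,1+\eps)+\eps'}$.\newline
$(ii)$~Let $z=\frac16$ and $\Re s\ge\frac{17}{24}+\eps$. Then $C_{1,1}\ne0$, and for prime $b$,
\[
C_{b,r}=C_{1,r}\bigl(\tau_b\,\overline{\rho_r(b)}+O(Nb^{-1/24})\bigr)\quad(b\nmid r),\qquad
C_{b,r}\ll\Bigl(\frac{Q(r)}{Nb}\Bigr)^{-1/6+\eps'}\quad(b\mid r).
\]
\end{prop}

\begin{proof}
By \eqref{types}, the sum over $n$ and over $u\in r\cP^6$ is an Euler product. At $p$ it involves only the exponents $i\equiv v(r)\bmod6$. Let $C_p$ be its local factor divided by that of $L^S(6z,\omega^6)/L^S(s,\eta\rho_r)$.

For $p\nmid br$, Lemma \ref{F0} shows that the local factor is
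\[
(1-\omega(p)^6q^{-6z})^{-1}-\eta\rho_r(p)q^{-s}+O(q^{-1-4\eps}).
\]
Since $\Re(s+6z)\ge\frac54$, this gives $C_p=1+O(q^{-1-4\eps})$, which is nonzero because $q\ge q_0$. For $p\mid r$, $p\ne b$, the lemma gives $C_p\ll q^{-\Re z}+q^{-1-4\eps}$. These factors do not depend on $b$. The factor at $p=b$ is given by Lemma \ref{F0}$(ii)$. Multiplying proves all the assertions.
\end{proof}

\subsection{The functional equation}

Put
\[
z'=6-3z-8s,\qquad s'=z+3s-\tfrac32 .
\]
This map is an involution and preserves $z+4s$.

\begin{theorem}\label{FE}
Let $\eta\in\cC$ be defined modulo $\ff$, let $\lambda=\eta\bar\xi$, and put $\Lambda(z,s)=L^S(6z+12s-8,\lambda^{12})$. For $\Re s$ sufficiently large, $(z-1)\Lambda Z_b(z,s;1,\eta)$ continues holomorphically in $z$ to $\Re s'>2$, with polynomial growth in vertical strips. Where also $\Re z'>2$,
\[
\Lambda(z,s)\,Z_b(z,s;1,\eta)=\sum_{\nu,\nu'\in\cX}\Gamma_{\nu,\nu'}(z',s')\,Z_b(z',s';\lambda^{-8}\nu,\ \xi\lambda^3\nu').
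\]
Each $\Gamma_{\nu,\nu'}$ is holomorphic on the tube over $\cR$. It is the product of $Nb^{5(z'+2s'-3/2)}$, a constant of modulus $1$, and a function independent of $b$ with polynomial growth in vertical strips.
\end{theorem}

\begin{proof}
For $a=0,1,2$ let
\[
Z^a(w,w';\psi,\psi')=\sum_{x,x'\in\cP}\psi(x)\psi'(x')Nx^{-w}Nx'^{-w'}\prod_{v\notin S}F_v^a(x,x').
\]
These series converge absolutely for $\Re w,\Re w'>1$. We fix one summation variable, apply Proposition \ref{three} to the other, and expand all periodic factors in characters. This gives three moves.

\emph{Poisson.} Fix $n$ and apply part $(i)$ to $F^0_v(\cdot,n)$ or to $(\cdot,b/n)_vF^1_v(\cdot,n)$. By the definition of $\sP$, this exchanges $Z^0$ and $Z^1$, sends $(w,w')$ to $(-w,w'+w)$, and produces the factor $\psi(b)Nb^{-w}$.

\emph{Theta.} Fix $m$ and apply part $(ii)$ to $F_v^1(m,\cdot)$ or to its transform. Since $F^2=\sV F^1$, this exchanges $Z^1$ and $Z^2$ and sends $(w,w')$ to $(w+2w',-w')$.

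\emph{Kubota.} Fix $y$ and apply part $(iii)$ to $F^2_v(\cdot,y)$, with $r=by^3$. This takes $L^S(1+6w,\psi^6)Z^2$ to series of the same form, sends $(w,w')$ to $(-w,w'+3w)$, and produces the factor $\psi(b)Nb^{-w}$.

In each move the pair of characters transforms by the same linear rule as the exponents, modulo $\cX$. All periodic factors are independent of $b$, since $b\equiv1\bmod\ff$. In the strip where the reflected exponent has real part in $[-2,2]$, Phragm\'en--Lindel\"of bounds the inner series by a fixed power of the height and of the norm of the fixed variable. So each move continues the double series across this strip, with polynomial growth, provided the other exponent has large real part.

Put $w=z-\frac12$, $w'=s-\frac12$ and
\[
(\ell_1,\dots,\ell_6)=(w,\ w+w',\ w+2w',\ 2w+5w',\ 3w+8w',\ w+3w').
\]
Keep $\Re w'$ large and decrease $\Re w$. The real parts of $\ell_1,\dots,\ell_6$ vanish in this order, at $-\Re w/\Re w'=0,1,2,\frac52,\frac83,3$. At the first five crossings we make the following moves.
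\[
\begin{array}{llll}
\text{move}&\text{series obtained}&\text{exponents}&\text{characters mod }\cX\\ \hline
\text{start}&Z^0&(\ell_1,w')&(1,\lambda)\\
\text{Poisson}&Z^1&(-\ell_1,\ell_2)&(1,\lambda)\\
\text{Theta}&Z^2&(\ell_3,-\ell_2)&(\lambda^2,\lambda^{-1})\\
\text{Kubota}&Z^2&(-\ell_3,\ell_4)&(\lambda^{-2},\lambda^5)\\
\text{Theta}&Z^1&(\ell_5,-\ell_4)&(\lambda^8,\lambda^{-5})\\
\text{Poisson}&Z^0&(-\ell_5,\ell_6)&(\lambda^{-8},\lambda^3)
\end{array}
\]
At each crossing the other exponent is large, and between crossings the current series converges absolutely. The scalar factors already produced stay holomorphic, since their arguments have negative real part.

The first move may meet a pole at $z=1$. The others meet none, because $\lambda$ has nonzero weight. The normalizing factor of the third move is $L^S(1+6\ell_3,\lambda^{12})=\Lambda$, the same for every term. Both it and its counterpart $L^S(1-6\ell_3,\lambda^{-12})$ are entire. Finally $-\ell_5=z'-\frac12$ and $\ell_6=s'-\frac12$. This proves the identity. The power of $Nb$ is $-\ell_1-\ell_3-\ell_5=-5\ell_3$.

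Let $\ell_a'$ be the same linear forms at $(z',s')$. Then $\ell_a=-\ell'_{6-a}$ for $1\le a\le5$. Over $\cR$ the real parts of $\ell'_1,\dots,\ell'_5$ are at least
\[
-\tfrac38,\quad-\tfrac5{32},\quad\tfrac1{16},\quad\tfrac{11}{32},\quad\tfrac58 .
\]
These exceed $-\frac12,-\frac13,-\frac16,-\frac13,-\frac12$. By Proposition \ref{three}, all five scalar factors are holomorphic there.
\end{proof}

\section{Zeros and their twists}\label{zeros}

The factor $L^S(6z,\omega^6)$ in \eqref{expansion} has a pole at $z=\frac16$ on the left of the functional equation. On the right it has none, since $\lambda^{-8}\nu$ has nonzero weight. We now use this asymmetry.

Put $V=4\Theta+\frac16$ and suppose that Theorem \ref{main}$(i)$ is false. Choose $0<\Delta\le\frac1{100}$ such that
\begin{equation}\label{contra}
\kappa(\sigma)+4\sigma\le V-3\Delta\qquad(\tfrac12\le\sigma\le\Theta).
\end{equation}
Taking $\sigma=\frac12$ gives $V\ge3+3\Delta$, that is, $\Theta\ge\frac{17}{24}+\frac34\Delta$. Let $P$ be large and put
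\[
U=P^{\Delta/3000},\qquad Y=U^{48}.
\]
Let $\mathcal B$ be the set of primes $b\equiv1\bmod\ff$ with $Y<Nb\le2Y$, so that $|\mathcal B|\gg Y/\log Y$. Fix $\eps>0$ sufficiently small in terms of $\Delta$. Implied constants may depend on $\eps$, $\Delta$, $\ff$ and the fixed characters, but not on $P$, $b$ or $r$.

\subsection{A contour for each twist}

Fix $\eta\in\cC$. Call $r$ \emph{small} if $Q(r)\le U$, and \emph{large} otherwise.

For small $r$ let $\sigma_r=\Theta$, and let $\mathcal L_r$ be the line $\Re s=\Theta+\eps$. For large $r$ let $\sigma_r$ be the maximum of $\frac12$ and the real parts of the zeros of $L(s,\eta\rho_r)$ with $|\Im s|\le\log Q(r)$. In this case $\mathcal L_r$ is the line $\Re s=2$ with the part $|\Im s|\le\frac12\log Q(r)$ pushed horizontally to $\Re s=\sigma_r+\eps$. Littlewood's argument, which applies the Borel--Carath\'eodory and three circles theorems to $\log L$, gives for every $\eps'>0$
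\begin{equation}\label{inverse}
L^S(s,\eta\rho_r)^{-1}\ll\bigl(Q(r)(2+|\Im s|)\bigr)^{\eps'}
\end{equation}
on and to the right of $\mathcal L_r$.

Let $z_r=\min(1+\eps,\,V-\Delta-4\sigma_r)$, increased by $2\eps$ if this number is within $\eps$ of $\frac16$. Then $(z_r,\sigma_r)\in\cR$, and $z_r<\frac16$ for all small $r$.

\begin{lem}\label{count}
One has
\[
\sum_{r\ \mathrm{large}}Q(r)^{-z_r+\eps/2}\ll1,\qquad
\sum_{r\ \mathrm{large},\ z_r<1/6}Q(r)^{-1/6+\eps}\ll U^{-\Delta}.
\]
\end{lem}

\begin{proof}
The terms with $z_r=1+\eps$ have a bounded sum. Sort the others into finitely many classes $\sigma\le\sigma_r<\sigma+\eps$, with $\frac12\le\sigma\le\Theta$. A class contains $O(X^{\kappa(\sigma)+\eps})$ elements with $Q(r)\le X$. By \eqref{contra}, each of its members satisfies $\kappa(\sigma)\le z_r-2\Delta+4\eps$. Dyadic summation gives both bounds.
\end{proof}

\begin{lem}\label{shift}
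Let $\omega$ be trivial or of nonzero weight, and let $b\in\mathcal B$. Let $h$ be holomorphic on the tube over $\cR$, with $|h|\le He^{-c(\Im z)^2-c(\Im s)^2}$ for $\Re z,\Re s\le2$ and a fixed $c>0$. Then
\[
\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}h\,Z_b(z,s;\omega,\eta)\,P^{z+4s}\,dz\,ds
=1_{\omega=1}\sum_{z_r<1/6}M_{b,r}+O\bigl(HY^3UP^{V-\Delta+6\eps}\bigr),
\]
where, with $c_S>0$ the residue of $L^S(6z,1)$,
\[
M_{b,r}=\frac{c_SP^{1/6}}{2\pi i}\int_{\mathcal L_r}h(\tfrac16,s)\,\frac{C_{b,r}(\frac16,s)}{L^S(s,\eta\rho_r)}\,P^{4s}\,ds .
\]
\end{lem}

\begin{proof}
Insert \eqref{expansion}. In the $r$-th term move $z$ to $\Re z=z_r$ and then $s$ to $\mathcal L_r$. The only possible pole is $z=\frac16$, and it gives $M_{b,r}$.

For large $r$, the part of $\mathcal L_r$ off the line $\Re s=\sigma_r+\eps$ carries a factor $\exp(-c\log^2Q(r)/8)$. Since $Q(r)>P^{\Delta/3000}$, the total contribution of these parts is negligible. On the remaining part, $\Re(z+4s)\le V-\Delta+6\eps$. By Proposition \ref{rows}$(i)$ and \eqref{inverse}, the $r$-th integral is
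\[
O\bigl(HY^3P^{V-\Delta+6\eps}Q(r)^{-z_r+\eps/2}\bigr).
\]
Sum over large $r$ by Lemma \ref{count}. For small $r$ we have $z_r\ge\frac18$, so $\sum Q(r)^{-z_r+\eps/2}\ll U$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

$(i)$~Let $\eta\in\cC$ be arbitrary, and choose $S$ and $\ff$ so that $\eta$ is defined modulo $\ff$. Let $I_b$ be the integral of Lemma \ref{shift} for $\omega=1$ and
\[
h(z,s)=(z-1)\,\Lambda(z,s)\,e^{z^2+s^2}.
\]

We first bound $I_b$ by the functional equation. Move $s$ far to the right, and then move $z$ to the left until $\Re s'=3$. Apply Theorem \ref{FE}, take $(z',s')$ as variables, and move to $\Re z'=\Re s'=2$. Since $z+4s=z'+4s'$, we obtain finitely many integrals of the kind treated in Lemma \ref{shift}, with $H\ll Y^{23}$. Their characters $\xi\lambda^3\nu'$ lie in $\cC$, and their characters $\lambda^{-8}\nu$ have nonzero weight. Hence
\[
I_b\ll Y^{26}UP^{V-\Delta+6\eps}\ll P^{V-\Delta/2}.
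\]
Applying Lemma \ref{shift} directly to $I_b$, we conclude that
\begin{equation}\label{relation}
\sum_{z_r<1/6}M_{b,r}\ll P^{V-\Delta/2}\qquad(b\in\mathcal B).
\end{equation}

Multiply \eqref{relation} by $\bar\tau_b$ and average over $\mathcal B$. At most $\log Q(r)$ elements of $\mathcal B$ divide $r$. So by Proposition \ref{rows} the mean of $|C_{b,r}(\frac16,s)|$ is $O(Q(r)^{-1/6+\eps/2})$. By Lemma \ref{count}, the large $r$ contribute $O(P^{V+4\eps}U^{-\Delta})$.

No $b\in\mathcal B$ divides a small $r$. If $r\ne1$, every twist of $\rho_r$ by a ray class character modulo $\ff$ is a nontrivial character of finite order. By \cite[Theorem 1.1]{O2}, finite order Hecke $L$-functions of $K$ have no zero in $\Re s>\frac{11}{12}$. The explicit formula therefore gives $\sum_{b\in\mathcal B}\rho_r(b)\ll Y^{11/12+\eps}$, uniformly for small $r\ne1$. Proposition \ref{rows}$(ii)$ now shows that for small $r$ the mean of $\bar\tau_bC_{b,r}$ is
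\[
C_{1,r}\bigl(1_{r=1}+O(Y^{-1/24})\bigr).
\]
These errors contribute $O(P^{V+4\eps}UY^{-1/24})=O(P^{V+4\eps}U^{-1})$.

Only $r=1$ remains. Put
\[
\Psi(s)=\frac{h(\frac16,s)\,C_{1,1}(\frac16,s)}{L^S(s,\eta)},\qquad
f(X)=\frac1{2\pi i}\int_{(2)}\Psi(s)X^s\,ds .
\]
With $X=P^4$ and $\delta=\Delta^2/24000$, we have proved that $f(X)\ll X^{\Theta-\delta}$ as $X\to\infty$. Moving the contour to the right gives $f(X)\ll X^3$ as $X\to0$. By Mellin inversion, $\Psi$ is holomorphic for $\Re s>\Theta-\delta$.

Now $\Theta-\delta>\frac{17}{24}$. In this half-plane $C_{1,1}(\frac16,s)\ne0$, and $\Lambda(\frac16,s)=L^S(12s-7,\lambda^{12})$ is an absolutely convergent Euler product. So $L(s,\eta)$ has no zero with $\Re s>\Theta-\delta$. Since $\delta$ does not depend on $\eta\in\cC$, this contradicts the definition of $\Theta$.

$(ii)$~We may assume $\eps<\beta-\frac{17}{24}$. By $(i)$ there is $\sigma\le\Theta$ with $\kappa(\sigma)+4\sigma>4\Theta+\frac16-\eps$. Since $\kappa\le1$ and $\Theta\ge\beta$, we have $\sigma>\beta-\frac5{24}-\eps>\frac12$. Since $\sigma\le\Theta$, we have $\kappa(\sigma)>\frac16-\eps$. The claim follows from the definition of $\kappa$.

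$(iii)$~A zero with real part above $\frac{17}{24}$ would contradict $(ii)$ for small $\eps$. For a Dirichlet character $\chi$, use $L(s,\chi\circ N)=L(s,\chi)L(s,\chi\chi_{-3})$, which holds up to finitely many Euler factors. \qed

\section{Outlook}\label{outlook}

For a Hecke character $\eta$ and $f\in C_c^\infty(\mathbb R_+^*)$, the Weil form is
\[
QW_\eta(f,f)=\sum_\gamma\widehat f(\gamma)\,\overline{\widehat f(\bar\gamma)},
\]
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\eta)$. It is nonnegative exactly when $L(s,\eta)$ satisfies RH \cite{We1}.

\begin{cor}
$(i)$~If $QW_\eta\ge0$ for all but finitely many Hecke characters $\eta$ of $K$, then $\zeta(s)\ne0$ for $\Re s>\frac{17}{24}$.\newline
$(ii)$~Let $\sigma_0\ge\frac12$. If only finitely many $L(s,\eta)$, $\eta\in\cC$, have a zero with $\Re s>\sigma_0$, then none has a zero with $\Re s>\sigma_0+\frac5{24}$.
\end{cor}

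\begin{proof}
Part $(ii)$ follows from Theorem \ref{main}$(ii)$, and $(i)$ is the case $\sigma_0=\frac12$.
\end{proof}

Nothing is assumed about $\zeta$ itself. A construction like that of \cite{CCM} which succeeded only for characters of large analytic conductor would thus give this half-plane for $\zeta$.

The exponent has a simple heuristic explanation. The five moves relate a sum of $\mu(n)\overline{(u/n)_6}$ over $Nu\approx H$, $Nn\approx D$ to a sum of the same kind with lengths $D/H^3$ and $D^3/H^8$. The lengths are unchanged when $D=H^4$. A zero of real part $\beta$ contributes $H^{1/6}D^\beta$ through the sixth powers, while twists satisfying RH contribute at most about $HD^{1/2}$. At $D=H^4$ the first quantity is the larger exactly when $\beta>\frac{17}{24}$.

\section{The missing steps}\label{missing}

Two gaps separate Theorem \ref{main} from RH.

The first is the hypothesis in $(iii)$. Even the density hypothesis $\kappa(\sigma)\le2(1-\sigma)$, inserted in $(i)$, gives only $\Theta\le\frac{11}{12}$. To improve the known half-plane by this route one needs bounds for $\kappa$ beyond the density hypothesis.

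The second is the constant $\frac5{24}$. We add the contributions of the twists satisfying RH in absolute value, and we know of no way to extract cancellation among them at $D=H^4$. Whether RH for all but finitely many Hecke $L$-functions implies RH for all of them therefore remains open, for zeros with $\frac12<\Re s\le\frac{17}{24}$. The two missing steps of \cite{CCM} are not addressed here.

\end{document}
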